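\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}

\begin{document}

\title{\bf An elementary approach to the blow up profiles of a reaction-diffusion equation with critical weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the theorems of Iagar and S\'anchez on the separate variable blow up profiles of
$$
u_t=(u^m)_{xx}+|x|^{\sigma}u^m, \qquad m>1, \ \sigma>0.
$$
The number of compactly supported profiles tends to infinity as $\sigma\to0$, there are none for large $\sigma$, and no profile is positive everywhere. The original proofs analyze three-dimensional dynamical systems. Ours use the sign of the energy, the intermediate value theorem and the Arzel\`a--Ascoli theorem, together with one Pohozaev identity for the non-existence statements.
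\end{abstract}

\section{Introduction}

This note deals with the nonnegative solutions of
\begin{equation}\label{eq1}
u_t=(u^m)_{xx}+|x|^{\sigma}u^m, \qquad (x,t)\in\real\times(0,T), \quad m>1, \ \sigma>0,
\end{equation}
that blow up at time $T$ in the form $u(x,t)=(T-t)^{-1/(m-1)}f(|x|)$. The profile $f$ of such a solution satisfies
\begin{equation}\label{ODE}
(f^m)''(\xi)-\frac{1}{m-1}f(\xi)+\xi^{\sigma}f^m(\xi)=0, \qquad \xi\geq0.
\end{equation}
By a solution of \eqref{ODE} we always mean a nonnegative function with $f^m$ of class $C^2$.

For $\sigma=0$ the equation is autonomous and has an explicit compactly supported solution, which governs the blow up of more general solutions \cite[Chapter 4]{S4}. The case $\sigma>0$ was studied by Iagar and S\'anchez \cite{IS20}, who went on to treat higher dimensions \cite{IS22} and stronger reactions \cite{IS24}, again by phase space methods. Iagar and Lauren\c{c}ot \cite{IL22} then used a Pohozaev identity to exclude, in every dimension, profiles with suitable integrability when $\sigma$ is large. In dimension one their condition is $\sigma\geq(m-1)/(m+1)$. For the other two results of \cite{IS20}, the multiplicity theorem and the absence of positive profiles for all $\sigma>0$, we know of no proofs besides the original ones. Our purpose is to supply simpler ones.

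\medskip

\noindent\textbf{Main results.} We keep the terminology of \cite{IS20}.

\begin{definition}\label{def1}
A solution $f$ of \eqref{ODE} is a \textbf{good profile} if either

(P1) $f(0)>0$ and $f'(0)=0$, or

(P2) $f(0)=0$ and $(f^m)'(0)=0$.

\noindent It has an \textbf{interface} at $\eta\in(0,\infty)$ if $f(\eta)=(f^m)'(\eta)=0$ and $f>0$ on some interval $(\eta-\delta,\eta)$.
\end{definition}

The three theorems below are the main results of \cite{IS20}, the second one with the threshold of \cite{IL22}. The exponent $m>1$ is arbitrary throughout.

\begin{theorem}[Multiplicity for small $\sigma$]\label{th.exist}
For every integer $k\geq1$ there is $\delta_k>0$ such that \eqref{ODE} has at least $k$ different good profiles with interface whenever $0<\sigma<\delta_k$. For every $\sigma>0$, all good profiles with interface satisfy (P1), and none satisfies (P2).
\end{theorem}

As in \cite{IS20}, the $k$ profiles can be chosen with different numbers of local maxima; see the remark closing Section \ref{sec.exist}.

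\begin{theorem}[No interfaces for large $\sigma$]\label{th.nonexist}
If $\sigma\geq(m-1)/(m+1)$, then \eqref{ODE} has no good profile with interface.
\end{theorem}

\begin{theorem}[No positive profiles]\label{th.nontail}
For every $\sigma>0$, no good profile is positive on the whole of $(0,\infty)$.
\end{theorem}

The argument for Theorem \ref{th.nontail} in \cite[Section 3]{IS20} (we refer to the arXiv version) is carried out at infinity and makes no use of the condition at $\xi=0$. That condition is needed, since for every $\sigma>0$ there is an everywhere positive solution of \eqref{ODE}; see the remark closing Section \ref{sec.positive}. Our proof therefore also fills a gap.

\medskip

\noindent\textbf{Methods and plan of the paper.} The proofs in \cite{IS20} rest on a quadratic system in $\real^3$ with nine critical points, on their invariant manifolds and a fold-Hopf normal form, and on a second system that gives uniqueness of the solution with a prescribed interface. We use none of this. Instead of shooting from an interface, where the equation is not Lipschitz, we shoot from a small positive minimum. The energy is then negative, which keeps the solution positive, so the shooting problem is regular. Negative energy also makes $f^{m-1}$ uniformly convex wherever it is small. Hence limits of such solutions cannot vanish on an interval, and this one fact justifies every passage to the limit in the paper.

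Several ideas come from elsewhere. Backward shooting goes back at least to \cite{GP76}. The comparison with a chain of explicit solutions for $\sigma=0$ is taken from \cite[Section 4.2]{IS20}. The region of negative energy is the interior of the cylinder of \cite[Section 4.1]{IS20}, and the energy identity appears, for another purpose, in \cite[Section 5.1]{IS20}. The convexity estimate is a non-degeneracy estimate of the kind familiar in free boundary problems \cite{AP86}, and energy and shooting methods for compactly supported solutions are used in, for example, \cite{DGM}. Our proof of Theorem \ref{th.nonexist} is a one-dimensional form of the argument of \cite{IL22}, included for completeness. No result from these works is assumed.

Section \ref{sec.energy} contains the common tools. Theorems \ref{th.nontail}, \ref{th.exist} and \ref{th.nonexist} are then proved in Sections \ref{sec.positive}, \ref{sec.exist} and \ref{sec.nonexist} respectively, and these three sections are independent of one another.

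\section{The energy. Positivity and compactness}\label{sec.energy}

Set $q=1/m\in(0,1)$ and $g=(m-1)^{m/(m-1)}f^m$. Then \eqref{ODE} becomes
\begin{equation}\label{eq.g}
g''=g^q-\xi^{\sigma}g.
\end{equation}
The profile is good exactly when $g'(0)=0$, and it then satisfies (P1) or (P2) according as $g(0)>0$ or $g(0)=0$. Since we shall rescale \eqref{eq.g}, we consider more generally nonnegative solutions of
\begin{equation}\label{eq.h}
h''=h^q-c(t)h,
\end{equation}
with $c\geq0$ continuous. The \emph{energy} of $h$ is
\begin{equation}\label{energy}
E=\frac12(h')^2+\frac12ch^2-\frac{h^{1+q}}{1+q}, \qquad\text{and}\qquad E'=\frac12c'h^2
\end{equation}
wherever $c$ is differentiable. Observe that $E<0$ forces $h>0$.

Where $h>0$, the \emph{pressure} $p=h^{1-q}$ satisfies $p''=(1-q)\big(1-cp-qh^{-1-q}(h')^2\big)$. Expressing $(h')^2$ through $E$, we obtain
\begin{equation}\label{pressure}
p''=(1-q)^2\Big(\frac{1}{1+q}-cp\Big)-2q(1-q)\frac{E}{h^{1+q}}.
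\end{equation}
Moreover, at points where $h>0$ and $E\leq0$, the definition of $E$ gives
\begin{equation}\label{bounds}
cp\leq2, \qquad (h')^2\leq2h^{1+q}, \qquad |(\sqrt p)'|\leq1.
\end{equation}

\begin{lemma}[Positivity in the backward direction]\label{lem.back}
Let $c(t)=\lambda t^{\sigma}$ on $[0,L]$, with $\lambda,\sigma,L>0$.

(a) If $\varepsilon>0$ and $c(L)\varepsilon^{1-q}\leq1$, then the solution of \eqref{eq.h} with $h(L)=\varepsilon$, $h'(L)=0$ exists on $[0,L]$ and has $E<0$ there. Its slope $h'(0)$ is continuous in $\lambda$.

(b) If a solution on $[0,L]$ has $E(L)\leq0$ and is not identically zero near $L$, then $E<0$ and $h>0$ on $[0,L)$.
\end{lemma}

\begin{proof}
By \eqref{energy}, $E(t)=E(L)-\frac12\int_t^Lc'h^2$, which proves (b). In (a) we have $E(L)<0$, so $h^{1+q}\geq-E(t)\geq-E(L)>0$ as long as the solution exists to the left of $L$. Thus $h$ stays in a region where the right-hand side of \eqref{eq.h} is globally Lipschitz in $h$. The standard theorems on continuation and continuous dependence apply.
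\end{proof}

\begin{lemma}[Compactness without dead cores]\label{lem.comp}
Let $I$ be a compact interval. Let $c_n\geq0$ be continuous and uniformly bounded on $I$, and converge almost everywhere to a continuous function $c$. Let $h_n\in C^2(I)$ solve $h_n''=h_n^q-c_nh_n$ with negative energy in the interior of $I$, and assume that the numbers $\min_Ih_n$ are bounded. Then a subsequence converges in $C^1(I)$ to a solution $h\geq0$ of \eqref{eq.h}, and the set $\{h>0\}$ is dense in $I$.
\end{lemma}

\begin{proof}
By \eqref{bounds}, $h_n$ and $h_n'$ are uniformly bounded, and by the equation so is $h_n''$. The Arzel\`a--Ascoli theorem gives a subsequence converging in $C^1(I)$, and we can pass to the limit in the integrated equation.

Suppose that $h=0$ on an interval $[t-r,t+r]$ interior to $I$. There $p_n=h_n^{1-q}\to0$ uniformly, so \eqref{pressure} gives $p_n''\geq(1-q)^2/2$ for large $n$. Hence $p_n(t+r)+p_n(t-r)\geq(1-q)^2r^2/2$, a contradiction.
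\end{proof}

The two non-existence theorems need one more identity. Put
$$
\alpha=\frac{\sigma}{1-q}, \qquad \beta=(1+q)\alpha=\frac{m+1}{m-1}\,\sigma, \qquad \gamma=\alpha+\frac{\beta}{2},
$$
so that $\sigma+\beta=2\alpha$. For a solution $g$ of \eqref{eq.g} with energy $E$ we have $\xi E'=\frac{\sigma}{2}\xi^{\sigma}g^2$ and $(gg')'=(g')^2+g^{1+q}-\xi^{\sigma}g^2$. These combine into the Pohozaev identity
\begin{equation}\label{poh}
(\xi E+\alpha gg')'=(1-\beta)E+\gamma(g')^2.
\end{equation}

\section{Every good profile has a zero. Proof of Theorem \ref{th.nontail}}\label{sec.positive}

\begin{proof}[Proof of Theorem \ref{th.nontail}]
Suppose that $g$ solves \eqref{eq.g}, $g'(0)=0$ and $g>0$ on $(0,\infty)$.

\medskip

\noindent\textbf{Step 1. The energy is negative.} Otherwise, since $E$ is strictly increasing, $E(\xi_*)>0$ for some $\xi_*>0$. There is $\xi_0\geq\xi_*$ with $g'(\xi_0)<0$. Indeed, if $g'\geq0$ on $[\xi_*,\infty)$, then $g''=g^q(1-\xi^{\sigma}g^{1-q})\to-\infty$, which is absurd.

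Choose $b>0$ with $b<-g'(\xi_0)$ and $b^2<2E(\xi_0)$. At any point $\xi>\xi_0$ where $g'=-b$, we have $\frac12\xi^{\sigma}g^2>g^{1+q}/(1+q)>\frac12g^{1+q}$, hence $g''<0$. So $g'$ cannot reach $-b$ from below. Thus $g'<-b$ on $[\xi_0,\infty)$, contrary to positivity.

Therefore $E<0$, and \eqref{bounds} gives
\begin{equation}\label{decay}
g(\xi)\leq2^{1/(1-q)}\xi^{-\alpha}, \qquad gg'\to0 \ \text{ as } \xi\to\infty.
\end{equation}
In particular $g$ is not constant.

\medskip

\noindent\textbf{Step 2. The case $\beta\geq1$.} Integrating \eqref{poh} and using $E<0$, we get $\alpha g(\xi)g'(\xi)\geq\gamma\int_0^{\xi}(g')^2$, which contradicts \eqref{decay}.

\medskip

\noindent\textbf{Step 3. A monotone quantity for $\beta<1$.} The function $V(s)=s^2/2-s^{1+q}/(1+q)$, $s\geq0$, attains its minimum $-\kappa<0$ at $s=1$. Define
$$
D=\xi^{\beta}E+\kappa=\frac12\xi^{\beta}(g')^2+V(\xi^{\alpha}g)+\kappa, \qquad H=\xi^{1-\beta}D+\alpha gg'.
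$$
Then $0\leq D<\kappa$ and $H(0)=0$, and \eqref{poh} reads
$$
H'=\gamma(g')^2+(1-\beta)\xi^{-\beta}D\geq\gamma(g')^2.
$$
Together with \eqref{decay}, this gives $\mu>0$ and $\xi_1\geq1$ such that $H>\mu\geq\alpha gg'$ on $[\xi_1,\infty)$. On this interval $\Phi=\xi^{\beta-1}(H-\mu)$ satisfies $0<\Phi\leq D<\kappa$ and
$$
\Phi'=\gamma\xi^{\beta-1}(g')^2+\frac{1-\beta}{\xi}(D-\Phi)\geq\gamma\xi^{\beta-1}(g')^2.
$$
Consequently
\begin{equation}\label{two}
D\geq\Phi(\xi_1)>0 \ \text{ on } [\xi_1,\infty), \qquad \int_{\xi_1}^{\infty}\xi^{\beta-1}(g')^2\,d\xi<\infty.
\end{equation}

\medskip

\noindent\textbf{Step 4. The two statements in \eqref{two} are incompatible.} Let $\xi_{n+1}=\xi_n+\xi_n^{-\sigma/2}$, so that $\xi_n\to\infty$ and $\xi_{n+1}\leq2\xi_n$. Set
$$
h_n(t)=\xi_n^{\alpha}\,g\big(\xi_n+\xi_n^{-\sigma/2}t\big), \qquad t\in[0,1].
$$
These functions are uniformly bounded by \eqref{decay}. They solve \eqref{eq.h} with coefficients $c_n(t)=(1+\xi_n^{-1-\sigma/2}t)^{\sigma}\to1$, and their energies are $E_n(t)=\xi_n^{\beta}E(\xi_n+\xi_n^{-\sigma/2}t)<0$. Furthermore,
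$$
\int_{\xi_n}^{\xi_{n+1}}\xi^{\beta-1}(g')^2\,d\xi\geq\frac{\xi_{n+1}-\xi_n}{\xi_{n+1}}\int_0^1(h_n')^2\,dt\geq\frac12\log\frac{\xi_{n+1}}{\xi_n}\int_0^1(h_n')^2\,dt.
$$
Since $\sum\log(\xi_{n+1}/\xi_n)=\infty$, we deduce from \eqref{two} that $\int_0^1(h_n')^2\to0$ along a subsequence. By Lemma \ref{lem.comp}, a further subsequence converges in $C^1$ to a \emph{positive} constant solution of $h''=h^q-h$, that is, to $1$. Along it $D(\xi_n)=E_n(0)+\kappa\to V(1)+\kappa=0$, contradicting \eqref{two}.
\end{proof}

\noindent\textbf{Remark.} The condition $g'(0)=0$ cannot be dropped. Let $g_n$ be the solution given by Lemma \ref{lem.back}(a) for $\lambda=1$, $L=n$ and $\varepsilon=n^{-\alpha}$. By \eqref{bounds}, $g_n(1)$ is bounded. Lemma \ref{lem.comp} and a diagonal argument yield a solution of \eqref{eq.g} on $[0,\infty)$ with $E\leq0$ and dense positivity set. By Lemma \ref{lem.back}(b) it is positive everywhere.

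\section{Shooting from a small minimum. Multiplicity for small $\sigma$}\label{sec.exist}

We move the interface to $t=1$ by writing $g(\xi)=\eta^{2/(1-q)}h(\xi/\eta)$ and $\lambda=\eta^{\sigma+2}$. A good profile with interface at $\eta$ then corresponds to a solution, positive just to the left of $1$, of
\begin{equation}\label{bvp}
h''=h^q-\lambda t^{\sigma}h \ \text{ on } [0,1], \qquad h'(0)=h(1)=h'(1)=0.
\end{equation}
The extension of $g$ by zero beyond $\eta$ is still a $C^2$ solution. We write $\omega=(1-q)\sqrt{\lambda}$ and first identify the limit as $\sigma\to0$.

\begin{lemma}[The case $\sigma=0$]\label{lem.limit}
Let $h\geq0$ solve $h''=h^q-\lambda h$ on $[0,1]$ with $h(1)=h'(1)=0$, and let $\{h>0\}$ be dense. Then
\begin{equation}\label{cos}
h(t)^{1-q}=\frac{1-\cos(\omega(1-t))}{(1+q)\lambda}.
\end{equation}
In particular, if $\sin\omega\neq0$, then $h'(0)$ has the sign of $-\sin\omega$.
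\end{lemma}

\begin{proof}
The energy is constant, hence zero. On a component $(t_0,t_1)$ of $\{h>0\}\cap(0,1)$, equation \eqref{pressure} is therefore the linear equation $p''+\omega^2p=(1-q)^2/(1+q)$. As $t\to t_1$ we have $p\to0$, and also $p'\to0$ by \eqref{bounds}. Hence
$$
p(t)=\frac{1-\cos(\omega(t_1-t))}{(1+q)\lambda} \qquad\text{on } (t_0,t_1).
$$
So every component with $t_0>0$ has length $2\pi/\omega$, and there are finitely many components. By density their closures cover $[0,1]$. Their right endpoints are thus $1,\,1-2\pi/\omega,\dots$, and \eqref{cos} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.exist}]
The energy vanishes at an interface. Thus, for any $\sigma>0$, Lemma \ref{lem.back}(b) shows that a solution with interface at $\eta$ is positive on $[0,\eta)$. This proves the statements about (P1) and (P2).

For the existence part, consider the pairwise disjoint compact intervals
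$$
I_j=\{\lambda>0:\ j\pi-1\leq\omega\leq j\pi+1\}, \qquad j=1,\dots,k.
$$

\noindent\textbf{Step 1. The shooting function changes sign.} For $\lambda$ in these intervals, $\sigma>0$ and $\varepsilon>0$ small, let $S(\lambda,\sigma,\varepsilon)=h'(0)$, where
$$
h''=h^q-\lambda t^{\sigma}h, \qquad h(1)=\varepsilon, \quad h'(1)=0.
$$
By Lemma \ref{lem.back}(a), $h$ has negative energy on $[0,1]$ and $S$ is continuous in $\lambda$.

Fix $\lambda$ and let $(\sigma,\varepsilon)\to(0,0)$ along any sequence. By Lemmas \ref{lem.comp} and \ref{lem.limit}, a subsequence of the solutions converges in $C^1$ to the function \eqref{cos}. So, if $\sin\omega\neq0$, then $S$ has the sign of $-\sin\omega$ for all small $\sigma$ and $\varepsilon$. We apply this to the $2k$ endpoints of the intervals $I_j$. It gives $\delta_k>0$ such that, for all $\sigma,\varepsilon\in(0,\delta_k)$, the function $S(\cdot,\sigma,\varepsilon)$ has opposite signs at the two ends of each $I_j$. It therefore has a zero in each $I_j$.

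\medskip

\noindent\textbf{Step 2. The minimum becomes an interface.} Fix $\sigma\in(0,\delta_k)$ and $j\leq k$. Take $\varepsilon_n\to0$ and $\lambda_n\in I_j$ with $S(\lambda_n,\sigma,\varepsilon_n)=0$. Along a subsequence, $\lambda_n\to\lambda\in I_j$ and, by Lemma \ref{lem.comp}, the corresponding solutions converge in $C^1$ to a solution $h$ of \eqref{bvp} with dense positivity set. By Lemma \ref{lem.back}(b), $h>0$ on $[0,1)$.

We have found a good profile with interface whose first zero $\eta_j$ satisfies $\eta_j^{\sigma+2}\in I_j$. Since the intervals $I_j$ are disjoint, these $k$ profiles are different.
\end{proof}

\noindent\textbf{Remark.} The same two lemmas describe the shape of the profiles. Fix $j$, let $h_{\sigma}$ be the solution found in Step 2, and let $\sigma\to0$. Every limit point of $h_{\sigma}$ in $C^1$ has the form \eqref{cos} with zero slope at $t=0$, so $\omega\to j\pi$. Hence $\eta_j\to j\pi m/(m-1)$.

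If $j=2n$, the limit function has $n$ non-degenerate maxima in $(0,1)$, and its other critical points are its zeros, which include $0$ and $1$. For small $\sigma$, the equation gives $h_{\sigma}''<0$ near these maxima and $h_{\sigma}''>0$ near these zeros (for $t<1$), while $h_{\sigma}'\neq0$ elsewhere. So $h_{\sigma}$ has exactly $n$ local maxima. Using $2k$ intervals and decreasing $\delta_k$, we can thus choose the profiles in Theorem \ref{th.exist} to have $1,2,\dots,k$ local maxima.

\section{Absence of good profiles with interface for large $\sigma$}\label{sec.nonexist}

\begin{proof}[Proof of Theorem \ref{th.nonexist}]
The hypothesis means that $\beta\geq1$. Let $g$ be a solution of \eqref{eq.g} with interface at $\eta$. Then $g$ is not constant, $E(\eta)=0$, and $E<0$ on $[0,\eta)$ by Lemma \ref{lem.back}(b). Integrating \eqref{poh} over $(0,\eta)$, we find
$$
-\alpha g(0)g'(0)=\int_0^{\eta}\big[(1-\beta)E+\gamma(g')^2\big]\,d\xi>0.
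$$
Hence $g'(0)<0$, and the profile is not good.
\end{proof}

\end{document}
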